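\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\Ls}{\mathcal L_*}
\newcommand{\id}{\operatorname{id}}
\newcommand{\area}{\operatorname{area}}
\newcommand{\step}{\rightsquigarrow}

\begin{document}

\title[A counting proof of rigidity]{A counting proof of Bramham's $C^0$-rigidity theorem for pseudo-rotations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bramham proved, using pseudoholomorphic curves, that an irrational pseudo-rotation of the disk is $C^0$-rigid if its boundary rotation number is sufficiently Liouvillean. Avila, Fayad, Le Calvez, Xu and Zhang later deduced this from two theorems of Franks and Kac's lemma. We give a short proof from first principles, which uses neither ergodic theory nor rotation numbers of interior points. The area of a displaced disk is bounded by counting how often its iterates can cover one point. The topological input is Brouwer's lemma that an orientation preserving plane homeomorphism with a periodic point has a fixed point, and we prove that too, by adding two identities between angles.
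\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Statement of results}
An area preserving map of the closed unit disk $D\subset\CC$ can be ergodic, and even weak mixing, while having a single periodic orbit. Such maps are produced by the method of Anosov and Katok \cite{AK}, and they belong to the following class.

\begin{definition}
A smooth diffeomorphism of $D$ is an \emph{irrational pseudo-rotation} if it preserves area and orientation and the origin is its only periodic point.
\end{definition}

Fayad and Katok \cite{FK} asked whether an area preserving diffeomorphism of $D$ with zero entropy can be mixing. Bramham \cite{B} ruled this out for pseudo-rotations that satisfy an arithmetic condition. Let $\Ls$ be the set of irrational numbers $\alpha$ such that for every $j\in\N=\{1,2,\dots\}$ there are coprime $p_j\in\Z$ and $n_j\in\N$ with
\begin{equation}\label{E:liouville}
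   \left|\alpha-\frac{p_j}{n_j}\right|<e^{-jn_j}.
\end{equation}
This condition depends only on $\alpha$ modulo $\Z$. The purpose of this note is to give an elementary and self-contained proof of his theorem.

\begin{theorem}[Bramham]\label{T:main}
If the rotation number of an irrational pseudo-rotation $\varphi$ on $\partial D$ lies in $\Ls$, then $\varphi$ is $C^0$-rigid: there are integers $n_j\to\infty$ such that $\varphi^{n_j}\to\id_D$ uniformly.
\end{theorem}

\begin{corollary}[Bramham]
Such a map is not topologically mixing, and hence not mixing.
\end{corollary}

\begin{proof}
If $U,V$ are nonempty open sets at positive distance, then $\varphi^{n_j}(U)$ misses $V$ for all large $j$.
\end{proof}

The original proof rests on the foliations by pseudoholomorphic curves constructed in \cite{B2}. Avila, Fayad, Le Calvez, Xu and Zhang \cite{AFLXZ} found a much simpler proof, the simplest previous one that we know of, and extended the theorem to all non-Brjuno rotation numbers. Higher dimensional analogues, based on Floer theory, are in \cite{GG,JS}. For rigidity and its failure in regularity below $C^2$, see \cite{LWY,WY}.

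Call a set $X$ \emph{free} for a map $f$ if $f(X)\cap X=\emptyset$. Following \cite{AFLXZ}, we deduce theorem \ref{T:main} from a bound on the area of free disks. The next statement is a form of \cite[Lemma 3.1]{AFLXZ} whose hypothesis concerns only one iterate of the map.

\begin{theorem}\label{T:area}
Let $q\in\N$, and let $f$ be an area and orientation preserving homeomorphism of $D$ fixing $0$. Suppose that $f^q$ has no other fixed point, and that the rotation number of $f$ on $\partial D$ has a representative $\rho\in\R$ with $|\rho|<1/q$. Then every free closed round disk $B\subset D$ has area at most $\pi/q$.
\end{theorem}

\subsection{Using a count to bound an area}
Lift $f$ and $B$ to the universal cover of $D\setminus\{0\}$. There the iterates of $B$ are pairwise disjoint, so the first $qn$ of them have total area $qn\area(B)$.

On the boundary, $f^{q}$ moves each point by less than one turn. We show that, up to a bounded error, an orbit returning to a given compact set obeys the same speed limit. It follows that these $qn$ iterates cover each point of $D$ at most $n+C$ times, with $C$ independent of $n$. Thus
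\[
    qn\area(B)\leq (n+C)\pi ,
\]
which gives theorem \ref{T:area}. We apply it to $f=\varphi^{n_j}$. The Lipschitz constant of this map is at most exponential in $n_j$, while \eqref{E:liouville} allows $q$ to grow at any exponential rate. This forces $f$ to be close to the identity.

\subsection{Sources and comparison}
The idea of bounding the area of free disks by Brouwer theory, and the passage from that bound to rigidity, are due to \cite{AFLXZ}. What we simplify is the proof of the bound. The proof in \cite{AFLXZ} is brief, but it has three inputs:
\begin{enumerate}
\item Franks' theorem on positively and negatively returning disks \cite{F1}, which rests on Brouwer's lemma;
\item the fact, quoted from \cite{F1,F2}, that all points of $D\setminus\{0\}$ have the same rotation number under a pseudo-rotation;
\item the ergodic theory of the first return map, namely Poincar\'e recurrence, invariance of the induced measure and Kac's lemma, combined with Fatou's lemma.
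\end{enumerate}
The second is a theorem of Poincar\'e--Birkhoff type, and it is what carries a hypothesis on the boundary into the interior. Here (3) is replaced by the count above, which is Blichfeldt's pigeonhole principle \cite{Bl}. The count involves no limits along orbits, so in place of (1) and (2) it needs only the disjointness of the iterates and one inequality, theorem \ref{T:drift}. We prove both directly. Nothing from surface dynamics, ergodic theory or symplectic topology is quoted without proof.

Several of the devices are borrowed. Lemma \ref{L:wandering} is classical, and lemma \ref{L:cycle} is a variant of Franks' free disk lemma \cite{F1}. The use of chain transitivity, and the cancellation of chains that wind in opposite directions, also come from Franks \cite{F1,F2}. The sources of the appendix are given there.

\section{Preliminaries}\label{S:prelim}

A \emph{Brouwer homeomorphism} is an orientation preserving homeomorphism of $\CC$ without fixed points. Put
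\[
   T(z)=z+1,\qquad P(z)=e^{2\pi i z},\qquad d\mu=4\pi^2e^{-4\pi|y|}\,dx\,dy,
\]
where $z=x+iy$. On the closed upper half plane, $P$ is the universal covering of $D\setminus\{0\}$, and it pulls area back to $\mu$. On the cylinder $\CC/\Z$, the measure induced by $\mu$ is finite, and it is positive on nonempty open sets.

The speed limit comes from the following statement, proved in section \ref{S:drift}. It says that if the real axis moves to the right, then no orbit drifts far to the left between two visits to the translates of a given bounded set.

\begin{theorem}\label{T:drift}
Let $G$ be a Brouwer homeomorphism that commutes with $T$ and preserves $\mu$. Suppose that $G(\R)=\R$ and $G(x)>x$ for all $x\in\R$. Then for every bounded set $K\subset\CC$ there is $C\geq0$ such that, for all integers $n\geq0$ and $k$,
\[
     G^n(K)\cap(K+k)\neq\emptyset\quad\Longrightarrow\quad k\geq-C .
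\]
\end{theorem}

We also need two classical lemmas. The first is proved in appendix \ref{S:brouwer}.

\begin{lemma}[Brouwer \cite{Br}]\label{L:brouwer}
A Brouwer homeomorphism has no periodic point.
\end{lemma}

We apply it as follows. Let $O_1,\dots,O_m$ be disjoint connected open sets, each free for a Brouwer homeomorphism $G$, and let $u_i,v_i\in O_i$. Sliding $u_i$ to $v_i$ along a path in $O_i$ gives an orientation preserving homeomorphism $h$ that preserves each $O_i$, is the identity elsewhere, and satisfies $h(u_i)=v_i$. We say that $h$ \emph{pushes $u_i$ to $v_i$ in $O_i$}. Then $hG$ is again a Brouwer homeomorphism. Indeed, if $hG(z)=z$, then either $G(z)=z$, or $z$ and $G(z)$ lie in the same $O_i$, and both are excluded.

\begin{lemma}\label{L:wandering}
If a connected open set $O$ is free for a Brouwer homeomorphism $G$, then the sets $G^n(O)$, $n\in\Z$, are pairwise disjoint.
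\end{lemma}

\begin{proof}
Otherwise choose $z\in O$ and $n\geq1$ with $G^n(z)\in O$ and $n$ minimal. Let $h$ push $G^n(z)$ to $z$ in $O$. Then $(hG)^n(z)=z$, contradicting lemma \ref{L:brouwer}.
\end{proof}

\section{Proof of $C^0$-rigidity}\label{S:rigidity}

\begin{proof}[Proof of theorems \ref{T:area} and \ref{T:main}]
Steps 1 and 2 prove theorem \ref{T:area}, and step 3 deduces theorem \ref{T:main}.

\medskip
\textbf{Step 1: Lifting.}
Lift $f$ through $P$ to a homeomorphism $F$ of the closed upper half plane, choosing the lift with $\lim_{n\to\infty} F^n(x)/n=\rho$ for $x\in\R$. Extend it to $\CC$ by $F(\bar z)=\overline{F(z)}$. Then $F$ preserves orientation and $\mu$, and commutes with $T$. Put $E=F^q$. The maps $F$, $TE$ and $TE^{-1}$ are Brouwer homeomorphisms, because a fixed point of any of them would give a fixed point of $f^q$ in $D\setminus\{0\}$.

We have $|E(x)-x|<1$ for all $x\in\R$. Indeed, $E$ is increasing on $\R$, so $E(x)\geq x+1$ would give $E^n(x)\geq x+n$ for all $n\in\N$, and hence $q\rho\geq1$. Likewise $E(x)\leq x-1$ would give $q\rho\leq-1$. Thus theorem \ref{T:drift} applies to both $TE$ and $TE^{-1}$.

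\medskip
\textbf{Step 2: Counting.}
The disk $B$ is free, so it misses $0$ and lifts homeomorphically. Let $O$ be the interior of a lift. It is bounded, connected and free for $F$, and $\mu(O)=\area(B)$. For $n\in\N$ put
\[
    K=\bigcup_{0\leq i<q}F^i(O),\qquad
    X_n=\bigcup_{0\leq i<n}E^i(K)=\bigcup_{0\leq i<qn}F^i(O).
\]
By lemma \ref{L:wandering}, $\mu(X_n)=qn\area(B)$.

Let $C$ be the larger of the constants that theorem \ref{T:drift} gives for $K$ and the two maps $TE^{\pm1}$. Suppose that $z\in E^i(K)$ and $z+k\in E^j(K)$, where $0\leq i,j<n$ and $k\in\Z$. Then $E^{i-j}(K)$ meets $K-k$. So for one choice of sign, $(TE^{\pm1})^{|i-j|}(K)$ meets $K+|i-j|-k$, and therefore
\[
    k\leq|i-j|+C\leq n-1+C.
\]
Hence each fiber $z+\Z$ of $P$ contains at most $n+C$ points of $X_n$. Since $X_n$ lies in the upper half plane, integrating over $D$ gives
\[
    qn\area(B)=\mu(X_n)\leq(n+C)\pi .
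\]
Dividing by $qn$ and letting $n\to\infty$ proves theorem \ref{T:area}.

\medskip
\textbf{Step 3: The Liouville condition.}
Let the integer $L\geq2$ be a Lipschitz constant for $\varphi$. Let $\alpha\in\Ls$ represent the boundary rotation number, and take $p_j,n_j$ as in \eqref{E:liouville}. Then
\[
     |n_j\alpha-p_j|<n_je^{-jn_j}\leq e^{-(j-1)n_j}.
\]
In particular $n_j\to\infty$, since $\alpha$ is irrational. Fix $j\geq 1+5\log L$ and write $n=n_j$. Theorem \ref{T:area} applies to $f=\varphi^{n}$, with $\rho=n\alpha-p_j$ and $q=L^{5n}$.

Let $p\in D$ and $r=L^{-2n}$. The disk $B=(1-r)p+rD$ lies in $D$, contains $p$, and has area $\pi r^2>\pi/q$. So it is not free, and there is $z\in B$ with $f(z)\in B$. Hence
\[
   |f(p)-p|\leq|f(p)-f(z)|+|f(z)-p|\leq 2r(L^{n}+1)\leq4L^{-n}.
\]
Thus $\sup_{p\in D}|\varphi^{n_j}(p)-p|\leq4L^{-n_j}\to0$.
\end{proof}

\begin{remark}
Smoothness served only to provide $L$. So the proof covers Lipschitz pseudo-rotations, as does that of \cite[Theorem 2]{AFLXZ}.
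\end{remark}

\section{Proof of theorem \ref{T:drift}}\label{S:drift}

\subsection{From orbits to chains}
Let $G$ be as in theorem \ref{T:drift}. Write $z\step w$ if the closed disk with center $G(z)$ and radius $|w-G(z)|$ is free for $G$. In particular $z\step G(z)$ for all $z$. Write $z\prec w$ if there is a \emph{chain}
\[
      z=z_0\step z_1\step\cdots\step z_m=w,\qquad m\geq1 .
\]
Both relations are invariant under integer translations. Both are open conditions on $(z,w)$, because a compact free set has a free neighborhood.

\begin{lemma}\label{L:cycle}
No point satisfies $z\prec z$.
\end{lemma}

\begin{proof}
Otherwise take a closed chain $z_0\step\cdots\step z_m=z_0$ with $m$ minimal among all closed chains. The segments $I_i=[G(z_i),z_{i+1}]$, $0\leq i<m$, are free. If $I_i$ meets $I_j$ with $i<j$, the triangle inequality gives
\[
  |G(z_i)-z_{j+1}|+|G(z_j)-z_{i+1}|\leq|G(z_i)-z_{i+1}|+|G(z_j)-z_{j+1}|.
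\]
Then one term on the left is at most the corresponding term on the right, so $z_i\step z_{j+1}$ or $z_j\step z_{i+1}$. Either gives a shorter closed chain.

The segments are therefore disjoint, and they have disjoint, connected, free open neighborhoods $O_i$. Let $h$ push $G(z_i)$ to $z_{i+1}$ in $O_i$ for each $i$. Then $z_0$ is periodic for $hG$, contradicting lemma \ref{L:brouwer}.
\end{proof}

\begin{lemma}\label{L:reach}
For all $z,w\in\CC$ there is $k\in\Z$ with $z\prec w+k$.
\end{lemma}

\begin{proof}
Let $g$ be the homeomorphism of $\CC/\Z$ induced by $G$, and let $U\subset\CC/\Z$ be the projection of the nonempty open set $\{u: z\prec u\}$. For any $u$ we have $u'\step G(u)$ for all $u'$ near $u$, so $g(\overline U)\subset U$. The open set $U\setminus g(\overline U)$ has measure $\mu(U)-\mu(\overline U)\leq0$, so it is empty. Thus $U=g(\overline U)$ is closed as well as open, and $U=\CC/\Z$.
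\end{proof}

\subsection{To the bound on the drift}

\begin{proof}[Proof of theorem \ref{T:drift}]
The set $\Sigma=\{k\in\Z: 0\prec k\}$ is closed under addition, and $0\notin\Sigma$ by lemma \ref{L:cycle}. So all its elements have the same sign: if it contained $k>0$ and $-l<0$, it would contain $lk+k(-l)=0$.

Enlarging $K$, we may assume that it is compact and contains $[0,1]$. By lemma \ref{L:reach}, for each $z\in K$ there are integers $a,b$ with $a\prec z\prec b$. The same integers serve for all points near $z$, so by compactness we can take $|a|,|b|\leq N$ with $N$ independent of $z$.

Suppose that $G^n(z)=w+k$ with $z,w\in K$ and $n\geq0$. Choose integers $a\prec z$ and $w\prec b$ with $|a|,|b|\leq N$. Following the orbit from $z$ to $w+k$ gives $a\prec b+k$, that is,
\begin{equation}\label{E:sigma}
     k+b-a\in\Sigma .
\end{equation}
Since $G(x)>x$ on $\R$, we have $G^n(0)\to+\infty$. So arbitrarily large $k$ occur in \eqref{E:sigma}, and the elements of $\Sigma$ are positive. Hence \eqref{E:sigma} always implies $k>a-b\geq-2N$, and we may take $C=2N$.
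\end{proof}

\appendix
\section{Brouwer's lemma}\label{S:brouwer}

We prove lemma \ref{L:brouwer} using only continuous choices of angle. For other proofs see \cite{Br,Bro,Fa}. The arc in step 1 is the classical translation arc obtained from a critical disk, see \cite{LR}. Following the direction of the chords of a curve is the idea of Hopf's proof of the Umlaufsatz \cite{H}.

\begin{proof}[Proof of lemma \ref{L:brouwer}]
Suppose that a Brouwer homeomorphism $G$ has a periodic point $p$.

\medskip
\textbf{Step 1: An invariant curve.}
Let $\Delta$ be the smallest closed disk centered at $p$ that meets its image. Its radius is positive, since $G(p)\neq p$. If $z$ and $G(z)$ both lie in $\Delta$, then both lie on $\partial\Delta$. Otherwise a small move of $z$ would put both in the interior, contradicting minimality. Fix such a point $z$. Let $\gamma:[0,1]\to\Delta$ run injectively along two radii, from $z$ to $p$ to $G(z)$, and extend $\gamma$ to $\R$ by
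\[
     \gamma(t+1)=G(\gamma(t)).
\]
Then $\gamma(s)\neq\gamma(t)$ whenever $0<t-s\leq1$. To see this we may assume $0\leq s<1$. The case $t\leq1$ is clear. If $t>1$, then $\gamma(t-1)$ is interior to $\Delta$, so $\gamma(t)\notin\Delta$.

Since $p$ is periodic, $\gamma$ is not injective. Choose $a<b$ with $\gamma(a)=\gamma(b)$ and $\ell=b-a$ minimal. The minimum exists by compactness, as we may take $a\in[0,1]$ and always have $b-a\geq 1$. By the previous paragraph, $\ell>1$.

\medskip
\textbf{Step 2: Three angles.}
Choose continuous real valued arguments
\begin{align*}
   \theta(z)&=\arg\big(G(z)-z\big), && z\in\CC,\\
   \Theta(s,t)&=\arg\big(\gamma(t)-\gamma(s)\big), && 0<t-s<\ell,\\
   \Lambda(z,w)&=\arg\frac{G(z)-G(w)}{z-w}, && z\neq w.
\end{align*}
The first two exist because their domains are convex. The fundamental group of the third domain is generated by a loop in which $z$ circles a fixed $w$. Along it the numerator and denominator both wind once, since $G$ preserves orientation. So $\Lambda$ exists too.

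The function $\Lambda$ is symmetric. Indeed, $\Lambda(z,w)-\Lambda(w,z)$ is continuous with values in $2\pi\Z$, hence constant, and it changes sign when $z$ and $w$ are exchanged. After adding constants to $\theta$ and $\Lambda$, we have
\begin{align}
   \Theta(t,t+1)&=\theta(\gamma(t)),\label{E:chord}\\
   \Theta(s+1,t+1)&=\Theta(s,t)+\Lambda(\gamma(s),\gamma(t)),\label{E:shift}
\end{align}
since in each line both sides are continuous arguments of the same function on a connected set.

\medskip
\textbf{Step 3: Two identities.}
For $a<t<b$ the vectors $\gamma(b)-\gamma(t)$ and $\gamma(t)-\gamma(a)$ are opposite. So $\Theta(t,b)-\Theta(a,t)=c$ is an odd multiple of $\pi$, independent of $t$. Taking $t=a+1$ gives
\begin{equation}\label{E:first}
     \Theta(a+1,b)-\Theta(a,a+1)=c .
\end{equation}
Taking $t=b-1$ gives $\Theta(b-1,b)-\Theta(a,b-1)=c$. Apply \eqref{E:shift} to both terms. The two values of $\Lambda$ cancel, because $\Lambda$ is symmetric and $\gamma(a)=\gamma(b)$. This leaves
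\begin{equation}\label{E:second}
     \Theta(b,b+1)-\Theta(a+1,b)=c .
\end{equation}
Adding \eqref{E:first} and \eqref{E:second} and using \eqref{E:chord}, we obtain
\[
    2c=\theta(\gamma(b))-\theta(\gamma(a))=0 .
\]
This is impossible, as $c$ is an odd multiple of $\pi$.
\end{proof}

\end{document}
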